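# A Counting Proof of the Lettl–Sun Theorem on Covers of Abelian Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k$ cosets $a_s+G_s$ cover each element of an abelian group $G$ at least $m$ times, and that $a_t+G_t$ cannot be omitted. Lettl and Sun proved that $[G:G_t]\le 2^{k-m}$ and $k\ge m+f([G:G_t])$, where $f$ is the completely additive function with $f(p)=p-1$ for primes $p$. We prove the full form of their theorem without algebraic number theory. A cover forces a power of a difference operator to vanish on a finite group of sequences, and the bound follows by counting these sequences.

*Key words and phrases*: covers of abelian groups, Mycielski function, difference operator.

## 1. Introduction

If $U$ is a subgroup of prime index $p$ in a group $G$, then $p-1$ further cosets complete $U$ to a cover of $G$. One may ask, conversely, how large the index of an indispensable coset can be in a cover with a given number of members. B. H. Neumann [N] showed in 1954 that this index is finite. For abelian groups, which we write additively, the exact answer involves the following function.

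*Definition* 1.1. For a positive integer $N=\prod_p p^{\alpha_p}$, the *Mycielski function* is
$$f(N)=\sum_p\alpha_p(p-1).\tag{1.1}$$

*Remark* 1.1. We have $f(MN)=f(M)+f(N)$. Also $N\le 2^{f(N)}$, as this holds for primes.

Mycielski (see [MS]) conjectured that $k\ge 1+f([G:G_t])$ for every $t$ whenever an abelian group $G$ is partitioned into cosets $a_1+G_1,\dots,a_k+G_k$. Znám [Z] settled the case $G=\mathbb Z$, and Korec [K] the general case. Sun [Su] extended the result to systems of cosets of subnormal subgroups which cover all elements equally often.

Arbitrary overlaps are harder to handle. Call a coset *proper* if it does not contain $0$. Gao and Geroldinger [GG] studied how many proper cosets are needed to cover $G\setminus\{0\}$ when $G$ is finite. For elementary abelian $p$-groups the answer is $f(|G|)$, a fact going back to Jamison [J] and to Brouwer and Schrijver [BS]. In preprints of November 2004, Lettl and Sun [LS] and Szegedy [Sz] obtained this answer for all finite abelian groups. The result of [LS] is more general, since it allows infinite groups and multiple covers.

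*Definition* 1.2. For a system $\mathcal A=\{a_s+G_s\}_{s=1}^k$ of cosets in $G$, let $w_{\mathcal A}(x)$ be the number of indices $s$ with $x\in a_s+G_s$. Given a positive integer $m$, the system is an *$m$-cover* of $G$ if $w_{\mathcal A}\ge m$ everywhere on $G$.

**Theorem 1.1** (Lettl and Sun). *Let $\mathcal A=\{a_s+G_s\}_{s=1}^k$ be an $m$-cover of an abelian group $G$, finite or infinite. Suppose that $w_{\mathcal A}(a)=m$, and let $N_a$ be the index in $G$ of the intersection of those $G_s$ for which $a\in a_s+G_s$. Then*
$$N_a\le 2^{k-m}\quad\text{and}\quad k\ge m+f(N_a).\tag{1.2}$$
*Consequently, if $\{a_s+G_s\}_{s\ne t}$ is not an $m$-cover, then*
$$[G:G_t]\le 2^{k-m}\quad\text{and}\quad k\ge m+f([G:G_t]).\tag{1.3}$$
*Neither bound in* (1.3) *can be improved.*

*Remark* 1.2. For finite $G$ and $m=1$, Szegedy's argument also gives (1.3). For $m=1$, Sambale [Sa] recently proved the first inequality of (1.3) in arbitrary groups by linear algebra. His argument does not give the stronger inequality involving $f$.

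The proofs in [LS] and [Sz] expand a product in the basis of complex characters, and deduce that an index divides a number $\prod_j(1-\zeta_j)$ in the ring of algebraic integers, where the $\zeta_j$ are roots of unity. The factor $p-1$ is then extracted by means of extended $p$-adic valuations in [LS], and by Galois norms in a cyclotomic field in [Sz].

Our purpose is to replace both stages by an elementary count. We need neither the linear independence and duality of characters nor any fact about algebraic integers. We also need no finiteness theorem of Neumann's type. Beyond the rudiments of abelian groups, we use only the following textbook fact [F, Theorem 21.1]: *a homomorphism from a subgroup of an abelian group to the divisible group $\mathbb Q/\mathbb Z$ extends to the whole group.*

*Remark* 1.3. Several ingredients are borrowed. The product (2.3) is modelled on the product of characters in [LS] and [Sz]. Treating the Sylow subgroups separately, and adding the cosets of Lemma 3.1 in order to leave a single point uncovered, are devices from [Sz]. Summing a product over all points is familiar from Ax's proof [A] of the Chevalley–Warning theorem. The contribution of this note is to carry out that summation with operators on a finite group, where all the sums (2.2) vanish and the size of one kernel gives the bound.

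Section 2 contains the count, and Section 3 derives Theorem 1.1 from it.

## 2. A counting approach to the Gao–Geroldinger problem

**Lemma 2.1.** *For any proper coset $C$ in an abelian group $G$, there are a prime $p$ and a homomorphism $\lambda:G\to\mathbb Q/\mathbb Z$ which equals $1/p$ throughout $C$.*

*Proof.* Write $C=c+U$. As an element of $G/U$, the coset $C$ generates a nontrivial cyclic group. For some prime $p$, this cyclic group has a homomorphism to $\mathbb Q/\mathbb Z$ sending $C$ to $1/p$. Extend it to $G/U$ and compose with $G\to G/U$. ∎

**Theorem 2.1** (Lettl and Sun, Szegedy). *If proper cosets $C_1,\dots,C_n$ cover the nonzero elements of a finite abelian group $G$, then $n\ge f(|G|)$.*

*Proof.* By Lemma 2.1, choose primes $p_j$ and homomorphisms $\lambda_j$ with $\lambda_j=1/p_j$ on $C_j$. Fix a prime $p$ dividing $|G|$. Let $P$ be the Sylow $p$-subgroup of $G$, and put
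$$q=|P|=p^r,\qquad d=q/p,\qquad J=\{j:\ p_j=p\}.$$
It suffices to show that $|J|\ge r(p-1)$, since we may then sum over $p$.

Identify $\frac1q\mathbb Z/\mathbb Z$ with $\mathbb Z/q\mathbb Z$, so that $1/p$ corresponds to $d$. Then $\lambda_j$ restricts to a homomorphism $\ell_j:P\to\mathbb Z/q\mathbb Z$. If $x\in P\cap C_j$, then $\lambda_j(x)=1/p_j$ has $p$-power order, so $j\in J$. Thus every nonzero $x\in P$ satisfies $\ell_j(x)=d$ for some $j\in J$.

Let $V$ be the additive group of all sequences $u:\mathbb Z\to\mathbb Z/q\mathbb Z$ such that
$$u(y)+u(y+d)+\cdots+u(y+(p-1)d)=0\qquad(y\in\mathbb Z).$$
Let $S$ be the shift $(Su)(y)=u(y+1)$, and put $T=S^d$. As operators on $V$,
$$q\cdot 1=0\quad\text{and}\quad 1+T+\cdots+T^{p-1}=0.\tag{2.1}$$
In particular $S^q=T^p=1$, so $S^c$ makes sense for $c\in\mathbb Z/q\mathbb Z$.

For every homomorphism $\ell:P\to\mathbb Z/q\mathbb Z$ we have
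$$\sum_{x\in P}S^{\ell(x)}=0.\tag{2.2}$$
For $\ell=0$ this is the first relation in (2.1). Otherwise the image of $\ell$ contains $\{0,d,\dots,(p-1)d\}$, the only subgroup of order $p$, and so is a union of cosets of that subgroup. Since $\ell$ takes all its values equally often, the sum is a multiple of $1+T+\cdots+T^{p-1}=0$.

Now consider
$$\Psi(x)=\prod_{j\in J}\bigl(S^{\ell_j(x)}-T\bigr)=\sum_{I\subseteq J}(-T)^{|J\setminus I|}\,S^{\sum_{j\in I}\ell_j(x)}.\tag{2.3}$$
Applying (2.2) to each homomorphism $\sum_{j\in I}\ell_j$ gives $\sum_{x\in P}\Psi(x)=0$. For $x\ne0$, one factor of $\Psi(x)$ is $S^d-T=0$. Hence
$$(1-T)^{|J|}=\Psi(0)=0.\tag{2.4}$$

It remains to count. A sequence in $V$ is determined by $(p-1)d$ consecutive terms, which may be chosen freely, so $|V|=q^{(p-1)d}$. The kernel of $1-T$ on $V$ consists of the sequences $u$ of period $d$ with $pu=0$, so it has $p^d$ elements. Each application of $1-T$ therefore divides the order of a subgroup of $V$ by at most $p^d$. By (2.4),
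$$p^{r(p-1)d}=|V|\le p^{d|J|},$$
that is, $|J|\ge r(p-1)$. ∎

*Remark* 2.1. The shift $S$ plays the part of a primitive $q$th root of unity modulo $q$, and the last paragraph takes the place of the valuation and norm computations in [LS] and [Sz]. The factor $p-1$ appears because $p-1$ of $p$ terms with sum zero can be chosen freely.

## 3. Passing to arbitrary abelian groups

The following standard construction serves both for the inequalities and for their sharpness.

**Lemma 3.1.** *If $K$ is a subgroup of finite index in an abelian group $H$, then $H\setminus K$ is a disjoint union of $f([H:K])$ cosets of subgroups of $H$.*

*Proof.* Take a chain $K=H_0<H_1<\cdots<H_l=H$ with prime indices. Each $H_i\setminus H_{i-1}$ consists of $[H_i:H_{i-1}]-1$ cosets of $H_{i-1}$, and these numbers add up to $f([H:K])$. ∎

*Proof of Theorem 1.1.* After a translation we may assume that $a=0$. The $m$ members of $\mathcal A$ containing $0$ are then subgroups. Let $H$ be their intersection, so that $N_a=[G:H]$. The remaining $n=k-m$ members $C_1,\dots,C_n$ are proper cosets. They cover $G\setminus H$, because an element outside $H$ lies in fewer than $m$ of those subgroups.

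Choose $\lambda_j$ for $C_j$ by Lemma 2.1, and let $K$ be the kernel of
$$(\lambda_1,\dots,\lambda_n):G\to(\mathbb Q/\mathbb Z)^n.$$
Then $G/K$ is a torsion group. Also $K$ meets no $C_j$, so $K\subseteq H$.

Take any finitely many elements $x_1,\dots,x_M$ in distinct cosets of $H$, and let $L$ be the subgroup generated by them and $K$. The abelian group $L/K$ is finitely generated and torsion, hence finite. By Lemma 3.1, $(H\cap L)\setminus K$ is a union of $f([H\cap L:K])$ cosets. These, together with the nonempty sets $C_j\cap L$, are cosets in $L$ which avoid $K$ and cover $L\setminus K$. Theorem 2.1, applied to their images in $L/K$, gives
$$n\ge f([L:K])-f([H\cap L:K])=f([L:H\cap L]).\tag{3.1}$$
By Remark 1.1, $M\le[L:H\cap L]\le2^n$. As the $x_i$ were arbitrary, $N_a\le2^n$. We may therefore take the $x_i$ to represent all the cosets of $H$. Then $[L:H\cap L]=N_a$, and (3.1) reads $k-m\ge f(N_a)$. This proves (1.2).

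If deleting $a_t+G_t$ destroys the $m$-cover, then some $a\in a_t+G_t$ has $w_{\mathcal A}(a)=m$. For this $a$ the index $[G:G_t]$ divides $N_a$, so (1.3) follows from (1.2).

Finally, let $U$ be any subgroup of finite index in $G$. Take $U$, the $f([G:U])$ cosets partitioning $G\setminus U$ given by Lemma 3.1, and $m-1$ copies of $G$. These $k=m+f([G:U])$ cosets cover each element exactly $m$ times, so $U$ cannot be omitted. Thus equality holds in the second bound of (1.3). When $[G:U]$ is a power of $2$, for example when $G=\mathbb Z$ and $U=2^{k-m}\mathbb Z$, equality holds in the first bound as well. ∎
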